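\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Xg}{\mathcal X}
\newcommand{\Yg}{\mathcal Y}
\newcommand{\Wg}{\mathcal W}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\Jg}{\mathfrak J}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Many-body higher order Schr\"odinger operators]
{Dispersive estimates and wave operators for many-body higher order
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$-body Schr\"odinger operators whose kinetic energies are convex elliptic polynomials of degree at least four, with integrable one-particle decay, satisfy the same $L^1$--$L^\infty$ estimate as the free operator if no subsystem has an eigenvalue or a threshold resonance. The number of particles and the size of the potentials are arbitrary. This spectral condition holds for all repulsive potentials. It is necessary and sufficient for the wave operators of all subsystems to be unitary and to satisfy the Hausdorff--Young inequality.
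\end{abstract}

\maketitle

\section{Introduction}

Let $H=H_0+V$ be the Schr\"odinger operator of $N$ particles in $\R^n$,
\[
H_0=P(D)=\sum_{j=1}^N\omega_j(D_j),\qquad
V=\sum_{\alpha\in\mathcal I}V_\alpha(x^\alpha),
\]
acting in $L^2(X)$, $X=\R^{nN}$. Here $D_j=-i\nabla_{x_j}$, $\mathcal I$ is a set of pairs $\alpha=(i,j)$ with $0\le i<j\le N$, and $x^\alpha=x_j-x_i$ with $x_0=0$. Thus both pair interactions and external fields are allowed. The $V_\alpha$ are real. We assume throughout that each $\omega_j$ is a real \emph{convex} polynomial of degree $m_j\ge4$ whose principal part is positive away from the origin, and that
\begin{equation}\label{D}
\int_1^\infty\|e^{-it\omega_j(D)}\|_{L^1(\R^n)\to L^\infty(\R^n)}\,dt<\infty,
\qquad j=1,\dots,N.
\end{equation}
By Lemma \ref{free} below, \eqref{D} holds if $n>m_j$. It also holds if $n\ge3$ and the Hessian of $\omega_j$ is bounded below by a positive constant. Examples are $\Delta^2$ for $n\ge5$ and $\Delta^2-\Delta$ for $n\ge3$.

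The wave operators are the strong limits
\[
W_\pm=W_\pm(H,H_0)=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\]
For one particle, the main reason to study them in $L^p$ is that they carry estimates for $H_0$, above all the dispersive estimate, over to $H$. In this paper we ask whether
\begin{equation}\label{disp}
\|e^{-itH}\|_{1\to\infty}\le C\|e^{-itH_0}\|_{1\to\infty},\qquad t\ne0,
\end{equation}
holds for many particles. In that case $V$ does not decay in $X$. Since $P$ is not quadratic, there is also no Galilean invariance and no Gaussian formula for $e^{-itH_0}$.

We write $\|\cdot\|_p$ for the norm of $L^p$ and $\|\cdot\|_{p\to r}$ for the operator norm from $L^p$ to $L^r$. The Fourier transform is $\hat u(\xi)=\mathcal Fu(\xi)=\int e^{-ix\xi}u(x)dx$, and $\Wg$ is the space of functions on $\R^n$ with $\|u\|_\Wg=\|u\|_1+\|\hat u\|_1<\infty$.

Small potentials may depend on time in any way. In particular, they may move along arbitrary trajectories.

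\begin{theorem}\label{small}
There is a $c_0>0$ with the following property. If $t\mapsto V_\alpha(t)\in\Wg$ is continuous and $\|V_\alpha(t)\|_\Wg\le c_0$ for all $t$ and $\alpha$, then the propagator of $H_0+V(t)$ satisfies
\[
\|U(t,t')\|_{1\to\infty}\le C\|e^{-i(t-t')H_0}\|_{1\to\infty},\qquad t\ne t'.
\]
\end{theorem}

The other results concern time independent potentials of any size with
\begin{equation}\label{V}
V_\alpha\in\Wg\cap C^2,\qquad
\lim_{|x|\to\infty}x\cdot\nabla V_\alpha=0,\qquad
(x\cdot\nabla)^2V_\alpha\in L^\infty .
\end{equation}
To state them we introduce the subsystems. Define $\iota_\alpha\colon\R^n\to X$ by $\iota_\alpha\zeta\cdot x=\zeta\cdot x^\alpha$ and let $X^\alpha$ be its range. In the momentum representation $V_\alpha$ acts by
\begin{equation}\label{conv}
V_\alpha f(\xi)=\int_{\R^n}v_\alpha(\zeta)f(\xi-\iota_\alpha\zeta)d\zeta,
\qquad v_\alpha=(2\pi)^{-n}\hat V_\alpha .
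\end{equation}
Let $\{X^a\}$ be the finite family of all sums of the spaces $X^\alpha$, including $X^0=\{0\}$. We write $b\le a$ if $X^b\subset X^a$, and define $a\vee b$ by $X^{a\vee b}=X^a+X^b$. The operator $H_a=H_0+\sum_{\alpha\le a}V_\alpha$ conserves the component $K$ of $\xi$ orthogonal to $X^a$, which consists of the total momenta of the freely moving clusters. Hence $H_a$ is the direct integral of the operators
\[
h_a(K)=P(K+q)+\sum_{\alpha\le a}V_\alpha\quad\text{in }L^2(X^a,dq),
\qquad K\perp X^a .
\]
We set $e_a(K)=\min_{q\in X^a}P(K+q)$.

\begin{definition}\label{reg}
We say that $H$ is \emph{regular} if for every $a\ne0$ and every $K\perp X^a$:
\begin{enumerate}
\item[(R1)] $h_a(K)$ has no eigenvalues;
\item[(R2)] $h_a(K)\ge e_a(K)$ and the threshold is not a resonance, that is,
\[
\sup_{\lambda<e_a(K)}\big((h_a(K)-\lambda)^{-1}\varphi,\varphi\big)<\infty
\quad\text{for all }\varphi\in C_0^\infty(X^a).
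\]
\end{enumerate}
\end{definition}

No uniformity in $K$ is required. Condition (R1) is not automatic above the threshold, since $\Delta^2+V$ can have positive eigenvalues with $V\in C_0^\infty$ (\cite{FSWY}). Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{V}. If $H$ is regular, then \eqref{disp} holds.
\end{theorem}

Regularity is characterized by an $L^p$ property of the wave operators. For $p=1$ this property says that the generalized eigenfunctions are bounded uniformly in position and momentum.

\begin{theorem}\label{wave}
Assume \eqref{V}. The wave operators $W_\pm(H_a,H_0)$ exist, and the following statements are equivalent.
\begin{enumerate}
\item[(1)] $H$ is regular.
\item[(2)] For every $a$, the operators $W_\pm=W_\pm(H_a,H_0)$ are unitary and
\begin{equation}\label{HY}
\|\mathcal FW_\pm^*u\|_{p'}\le C\|u\|_p,\qquad 1\le p\le2,\quad 1/p+1/p'=1.
\end{equation}
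\end{enumerate}
\end{theorem}

For repulsive forces no spectral hypothesis is needed.

\begin{corollary}\label{rep}
Assume \eqref{V}. If all $V_\alpha\ge0$, then {\rm(R2)} holds. If all $x\cdot\nabla V_\alpha\le0$, then $H$ is regular, so that \eqref{disp} and \eqref{HY} hold.
\end{corollary}

For example, let $H_0=\sum_j(-\Delta_j)^\ell$ with $\ell\ge2$ and $n>2\ell$, and let the $V_\alpha$ be radially decreasing Schwartz functions of any size. Then
\[
\|e^{-itH}\|_{1\to\infty}\le C|t|^{-nN/(2\ell)} .
\]
By \cite{KT} this gives the global Strichartz estimates $\|e^{-itH}u\|_{L^r_tL^p_x}\le C\|u\|_2$ for $\frac1r=\frac{nN}{2\ell}(\frac12-\frac1p)$ and $2\le r\le\infty$.

\begin{remark}
The pure bi-Laplacian on $\R^4$ decays like $|t|^{-1}$ and just fails \eqref{D}, so it is not covered. We do not treat systems with bound states, and we make no claim that $W_\pm$ are bounded from $L^p$ to $L^p$.
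\end{remark}

For one particle with kinetic energy $-\Delta$, dispersive estimates go back to Journ\'e, Soffer and Sogge \cite{JSS}, and the $L^p$ theory of wave operators to Yajima \cite{Y95}. Rodnianski and Schlag \cite{RoS} treated small time dependent potentials, and Beceanu and Goldberg \cite{BG} treated large scaling-critical ones by a Wiener theorem. For $(-\Delta)^\ell+V$ the wave operators were studied by Goldberg and Green \cite{GG}, Erdo\u gan and Green \cite{EG}, and Galtbayar and Yajima \cite{GY}, whose paper was the starting point of this work. See \cite{CSWY} for recent results on threshold singularities, and \cite{EGG,CHHZ} for direct proofs of dispersive estimates. In all these works $V$ decays in every direction.

For many particles with quadratic kinetic energy, asymptotic completeness is due to Iorio and O'Carroll \cite{IO} for small potentials, to Lavine \cite{La} for repulsive ones, and to Sigal and Soffer \cite{SS} for general short range ones. Hong \cite{Ho} proved Strichartz estimates for small interactions; see also \cite{Y24}. Much less is known when the kinetic energy is not quadratic. There are Mourre estimates under additional hypotheses \cite{De,Ge} and scattering results for three particles; see \cite{BS} and the survey \cite{So}. We know of no earlier $L^1$--$L^\infty$ estimate for three or more interacting particles with such kinetic energies, even for small potentials.

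We now describe the proof and the plan of the paper. In momentum space, the $k$-th term of the Dyson series for $e^{-itH}$ is an oscillatory integral in $nN+nk$ variables. Its phase is a positive combination of translates of $P$, and hence is convex in all the variables together. Bounds for oscillatory integrals with convex phases by the volume of sublevel sets are known in each fixed dimension (\cite{BNW,Gr}). In \S2 we rotate the contour about the critical point and obtain such a bound with constants independent of the dimension.

In \S3 we use integrals with convex phases as atoms of a Banach space $\Xg$. The free propagator satisfies the dispersive estimate as a bilinear form on $\Xg$. Moreover, the norm of $Ve^{-isH_0}$ on $\Xg$ is integrable in $s$, although $V$ does not decay. This gives Theorem \ref{small}.

For large potentials we must invert $1+ie^{-isH_0}V$ in a convolution algebra. In \S4 we show that collisions at high momentum are negligible; this replaces Galilean invariance. In \S5 we bound the resolvents of the $h_a(K)$ by Mourre's method \cite{Mo}, with an induction modelled on \cite{FH,ABG}. In \S6 we prove the inversion theorem by induction over the subsystems. It combines the Weinberg--van Winter expansion (\cite[\S XIII.5]{RS4}) with Gelfand theory in the energy and the conserved momenta, and plays the role of the Wiener theorem in \cite{BG,EGG}. Theorems \ref{main} and \ref{wave} are proved in \S7. The letters $c,C$ denote positive constants which may change from one occurrence to the next.

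\section{Preliminaries}

\subsection{Convex polynomials}
Let $m=\max m_j$. For a polynomial $\Phi$ on $\R^k$ put
\[
\beta_\Phi(w,y)=\Phi(w+y)-\Phi(w)-\nabla\Phi(w)\cdot y=\sum_{l\ge2}\Phi_l(w,y),
\]
where $\Phi_l$ is homogeneous of degree $l$ in $y$. We call $\Phi$ a \emph{phase} if it is real, convex and of degree at most $m$.

\begin{lemma}\label{convex}
There are $C_m\ge1$ and $0<\theta<\pi/4$, depending only on $m$, such that for all $k$, all phases $\Phi$ and all $w,y\in\R^k$,
\begin{gather}
\sum_l|\Phi_l(w,y)|\le C_m\beta_\Phi(w,y),\label{coef}\\
\operatorname{Im}\beta_\Phi(w,e^{-i\vartheta}y)\le-\tfrac12\vartheta\,\beta_\Phi(w,y),
\qquad0\le\vartheta\le\theta.\label{rot}
\end{gather}
\end{lemma}

\begin{proof}
The polynomial $f(r)=\beta_\Phi(w,ry)=\sum\Phi_lr^l$ is convex and $f(0)=f'(0)=0$. Hence $f(1)=\max_{[0,1]}|f|$, and \eqref{coef} follows from the equivalence of norms on polynomials of degree at most $m$ in one variable. Since $f'(1)\ge f(1)$,
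\[
\sum\Phi_l\sin l\vartheta\ge\vartheta f'(1)-m^3\vartheta^3\sum|\Phi_l|
\ge\vartheta(1-C_mm^3\vartheta^2)f(1).
\]
This gives \eqref{rot} for small $\theta$.
\end{proof}

We fix this $\theta$ and put $\kappa=\theta/2$.

\subsection{Oscillatory integrals}
If $g(y)=\int e^{ixy}d\nu(x)$ with a finite measure $\nu$, let $\|g\|_*$ be the total variation of $\nu$. This norm is invariant under invertible affine changes of variables and is multiplicative on tensor products. Also $\|\hat u\|_*=\|u\|_1$. An \emph{amplitude} is an entire function $F$ with $|F(z)|\le Ce^{C|\operatorname{Im}z|}$ for some $C$.

\begin{lemma}\label{osc}
Let $\Phi$ be a phase on $\R^k$ such that $\beta_\Phi(w,y)\ge c|y|^4-C$ for all $w,y$. Let $F$ be an amplitude and let $g\in L^1(\R^k)$ with $\|g\|_*<\infty$. Then
\[
\Big|\int e^{-i\Phi}Fg\,dy\Big|\le
\|g\|_*\sup_{w\in\R^k}\int|F(w+e^{-i\theta}y)|\,e^{-\kappa\beta_\Phi(w,y)}dy .
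\]
\end{lemma}

\begin{proof}
Write $g=\int e^{ixy}d\nu(x)$. The integral on the left is the limit of $\int I_\ep(x)d\nu(x)$ as $\ep\downarrow0$, where
\[
I_\ep(x)=\int e^{-i(\Phi(y)-xy)}F_\ep(y)dy,\qquad F_\ep(z)=F(z)e^{-\ep z\cdot z}.
\]
Let $w$ be a point where $\Phi(y)-xy$ is minimal. Up to a factor of modulus one, $I_\ep(x)$ equals $\int e^{-i\beta_\Phi(w,y)}F_\ep(w+y)dy$. Use polar coordinates and rotate the radial variable by the angle $-\theta$. This is permitted by \eqref{rot} and $\theta<\pi/4$. We obtain
\[
|I_\ep(x)|\le\int|F(w+e^{-i\theta}y)|\,e^{\ep|y|^2}e^{-\kappa\beta_\Phi(w,y)}dy .
\]
For $\ep\le1$ the integrand has an integrable majorant independent of $w$ and $\ep$. Hence the supremum over $w$ of the right side tends, as $\ep\downarrow0$, to the supremum in the statement.
\end{proof}

\subsection{Free propagators}
We write $\beta_j=\beta_{\omega_j}$ and $\beta=\beta_P=\sum_j\beta_j$. By \eqref{coef},
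\begin{equation}\label{low}
\beta_j(\xi,\eta)\ge c\big(|\eta|^{m_j}+\omega_j''(\xi)\eta\cdot\eta\big),
\qquad \xi,\eta\in\R^n .
\end{equation}
In particular $\beta(\xi,\eta)\ge c|\eta|^4-C$ on $X\times X$. Define the decreasing functions
\[
\rho_j(t)=\sup_{\xi\in\R^n}\int_{\R^n}e^{-t\beta_j(\xi,\eta)}d\eta,
\qquad\rho(t)=\prod_{j=1}^N\rho_j(t),\qquad t>0.
\]

\begin{lemma}\label{free}
{\rm(1)} We have $\rho_j(t)\le Ct^{-n/m_j}$, and $\rho_j(\mu t)\le\mu^{-n}\rho_j(t)$ for $0<\mu\le1$. For $t\ge1$ we have $\rho_j(t)\ge ct^{-n/2}$.

{\rm(2)} The norm $\|e^{-it\omega_j(D)}\|_{1\to\infty}$ is comparable to $\rho_j(|t|)$. Hence $\|e^{-itH_0}\|_{1\to\infty}$ is comparable to $\rho(|t|)$.

{\rm(3)} For each $t>0$, $\int e^{-t\beta_j(\xi,\eta)}d\eta\to0$ as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
(1) Use \eqref{low}, the inequality $\beta_j(\xi,\mu\eta)\le\mu\beta_j(\xi,\eta)$, and $\beta_j(0,\eta)\le C|\eta|^2$ for $|\eta|\le1$.

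(2) Let $t>0$. The upper bound follows from (1) and Lemma \ref{osc}, applied with $\Phi=t\omega_j$, $F=1$ and $g=e^{ix\xi}\hat u$. For the lower bound fix $\xi$, and let $\Omega$ be the symmetric convex set on which $t\beta_j(\xi,\pm\eta)\le1$ for both signs. By convexity and \eqref{coef}, $t\beta_j(\xi,\eta)\ge\mu/C_m$ outside $\mu\Omega$ for $\mu\ge1$. Therefore $\int e^{-t\beta_j}d\eta\le C|\Omega|$.

By John's theorem, $\Omega$ contains an ellipsoid of comparable volume. A linear image of a fixed bump function gives a smooth $g\ge0$ supported in $\Omega$ with $\int g\ge c|\Omega|$ and $\|g\|_*\le C$. Then
\[
c|\Omega|\le\operatorname{Re}\int e^{-it\beta_j(\xi,\eta)}g(\eta)d\eta
\le C\|e^{-it\omega_j(D)}\|_{1\to\infty}.
\]

(3) We may assume that $\xi/|\xi|\to e$. The Hessian of the principal part of $\omega_j$ at $e$ is nonnegative, and it is nonzero by Euler's identity. Since $m_j>2$, it follows that $\omega_j''(\xi)\eta\cdot\eta\to\infty$ for almost every $\eta$. Now use \eqref{low} and dominated convergence.
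\end{proof}

It follows from \eqref{D} that $n\ge3$ and that
\begin{equation}\label{gamma}
\gamma(s)=\min\{1,\max_j\rho_j(\kappa s)\}\quad\text{is integrable on }(0,\infty).
\end{equation}

\section{Integral operators}

From now on we work in the momentum representation. The free propagator $G(s)$ is multiplication by $e^{-isP}$, and $V_\alpha$ is given by \eqref{conv}. We write $T^t$ for the transpose with respect to $\langle f,g\rangle=\int fg\,d\xi$. Then $G(s)^t=G(s)$, and $V^t$ is the potential $V(-x)$. Complex conjugation in momentum space takes $H$ to $H_0+V^t$ and preserves the fibers. Hence $H_0+V^t$ is regular whenever $H$ is.

\subsection{The spaces $\Xg$ and $\Yg$}
Let $k\ge0$. Let $F$ be an amplitude and $\Phi$ a phase on $X\times\R^k$, and suppose that for some $c,C>0$,
\begin{equation}\label{coer}
\beta_\Phi(w,(\eta,y))\ge c|y|^4-C(1+|\eta|^4)\quad\text{for all }w,\eta,y.
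\end{equation}
Put
\[
\Lambda(\Phi,F)=\sup_{w\in X\times\R^k,\ \eta\in X}
\int_{\R^k}|F(w+e^{-i\theta}(\eta,y))|\,e^{-\kappa\beta_\Phi(w,(\eta,y))}dy .
\]

\begin{definition}
An \emph{atom} is a function
\[
\psi(\xi)=\int_{\R^k}e^{-i\Phi(\xi,y)}F(\xi,y)g(y)dy,
\]
where $k,\Phi,F$ are as above, $g\in L^1(\R^k)$ and $\|g\|_*\Lambda(\Phi,F)\le1$. For $k=0$ there is no integration and $g$ is a constant.
\end{definition}

Lemma \ref{osc} with $\xi$ fixed shows that $|\psi|\le1$. The functions $e^{ix\xi}$ are atoms. Hence
\[
\|u\|_\Yg=\sup\{|\langle\psi,u\rangle|:\psi\text{ is an atom}\}\le\|u\|_1
\]
is a norm on $L^1(X)$. Let $\Yg$ be the completion, which is separable. Let $\Xg\subset L^\infty(X)$ be its dual. We have
\begin{equation}\label{emb}
\|f\|_\infty\le\|f\|_\Xg\le\|f\|_* .
\end{equation}
Except in \S5, $\|T\|$ denotes the norm of an operator on $\Yg$. It is also the norm of $T^t$ on $\Xg$.

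Translates of atoms are atoms. If $Q$ is a phase on $X$ and $\psi$ is an atom, then $e^{-iQ}\psi$ is an atom, because $\beta_Q\ge0$. So translations and multiplications by $e^{-iQ}$ are contractions on $\Yg$. Taking $Q$ linear and integrating, we obtain
\begin{equation}\label{kernel}
\|T\|\le\int_{X^a}\|k(\cdot,\zeta)\|_*d\zeta\quad\text{if}\quad
Tu(\xi)=\int_{X^a}k(\xi,\zeta)u(\xi+\zeta)d\zeta .
\end{equation}

\begin{proposition}\label{link}
Let $s>0$.

{\rm(1)} For every amplitude $F_0$ on $X$,
\begin{equation}\label{linkF}
\|F_0G(s)V_\alpha\|\le\|v_\alpha\|_*\sup_{\xi,\eta\in X}\int_{\R^n}
|F_0(\xi+e^{-i\theta}\eta')|\,e^{-\kappa s\beta(\xi,\eta')}d\zeta,
\end{equation}
where $\eta'=\eta+\iota_\alpha\zeta$. Moreover,
\begin{equation}\label{link1}
\|G(s)V_\alpha\|\le\gamma(s)\|V_\alpha\|_\Wg .
\end{equation}

{\rm(2)} For $f_1,f_2\in\Xg\cap L^2$,
\begin{equation}\label{pair}
|\langle f_1,G(s)f_2\rangle|\le\rho(\kappa s)\|f_1\|_\Xg\|f_2\|_\Xg .
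\end{equation}
\end{proposition}

\begin{proof}
If $\Phi$ satisfies \eqref{coer}, then $\beta_\Phi\ge\ep\beta_\Phi$ with small $\ep$ gives
\begin{equation}\label{coer2}
\beta_\Phi(w,(\eta,y))+\tfrac s2\beta(\xi,\eta)\ge c'(|y|^4+|\eta|^4)-C'.
\end{equation}

(1) Let $\psi$ be an atom with data $\Phi,F,g$. The transpose of $F_0G(s)V_\alpha$ maps $\psi$ to
\[
\int v_\alpha(\zeta)(F_0e^{-isP}\psi)(\xi+\iota_\alpha\zeta)d\zeta .
\]
This has the form of an atom with integration variables $(y,\zeta)$, weight $g\otimes v_\alpha$, and
\begin{align*}
\Phi'&=\Phi(\xi+\iota_\alpha\zeta,y)+sP(\xi+\iota_\alpha\zeta),\\
F'&=F(\xi+\iota_\alpha\zeta,y)F_0(\xi+\iota_\alpha\zeta).
\end{align*}
The phase $\Phi'$ satisfies \eqref{coer}, by \eqref{coer2} and $|\zeta|\le|\eta'|+|\eta|$. Integrating first in $y$, we see that $\Lambda(\Phi',F')$ is at most $\Lambda(\Phi,F)$ times the supremum in \eqref{linkF}. This proves \eqref{linkF}.

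Take $F_0=1$ and $\alpha=(i,j)$. Keeping only the term $\beta_j$ of $\beta$ gives $\|G(s)V_\alpha\|\le\|V_\alpha\|_1\rho_j(\kappa s)$. We also have $\|G(s)V_\alpha\|\le\|v_\alpha\|_1$, since translations and $G(s)$ are contractions. This proves \eqref{link1}.

(2) Let $\chi(\xi)=e^{-\ep|\xi|^2}$, so that $\|\chi\|_*=1$. For two atoms, $\langle\psi_1,\chi G(s)\psi_2\rangle$ is an integral with phase $\Phi_1(\xi,y_1)+\Phi_2(\xi,y_2)+sP(\xi)$ and weight $\chi\otimes g_1\otimes g_2$. Lemma \ref{osc} applies by \eqref{coer2}. Integrating first in $y_1$ and $y_2$, we obtain the bound $\rho(\kappa s)$.

Thus $\|\chi G(s)\psi_2\|_\Yg\le\rho(\kappa s)$ for every atom $\psi_2$. Pairing with $f_1$ gives $\|\chi G(s)f_1\|_\Yg\le\rho(\kappa s)\|f_1\|_\Xg$. Now pair with $f_2$ and let $\ep\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{small}. Small potentials}
By duality and a time translation we may assume $t>t'=0$. Up to a factor of modulus one, the $k$-th term of the Dyson series is the integral of
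\[
G(s_0)V(t_1)G(s_1)\cdots V(t_k)G(s_k)
\]
over the simplex $s_j\ge0$, $\sum s_j=t$, where $t_j=s_j+\dots+s_k$. Split the simplex according to the index $l$ of the largest $s_j$. Then $s_l\ge t/(k+1)$.

The product to the left of $G(s_l)$ consists of factors $G(s_j)V$. The product to its right is the transpose of a product of factors $G(s_j)V^t$. By Proposition \ref{link}, the integrand is bounded, as a bilinear form on $\Xg\cap L^2$, by
\[
\rho(\kappa s_l)\prod_{j\ne l}\big(Cc_0\gamma(s_j)\big).
\]
Integrate in the variables $s_j$, $j\ne l$. By \eqref{gamma}, \eqref{emb} and Lemma \ref{free}(1),
\[
\|U(t,0)\|_{1\to\infty}\le C\rho(t)\sum_{k\ge0}(k+1)^{nN+1}(Cc_0)^k .
\]
The series converges for small $c_0$, and Lemma \ref{free}(2) completes the proof. \qed

\section{High momentum estimate}

We assume \eqref{V} in the rest of the paper.

\subsection{A convolution algebra}
For $\sigma\in\R$ let $\Ag_\sigma$ consist of the sums $Y=Y_0\delta+Y(\cdot)$. Here $Y_0$ is a bounded operator on $\Yg$, $Y(s)$ is a strongly measurable family of such operators on $s>0$, and
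\[
\|Y\|_{\Ag_\sigma}=\|Y_0\|+\int_0^\infty e^{-\sigma s}\|Y(s)\|ds<\infty .
\]
This is a Banach algebra under convolution in $s$, which we write as a product. We identify $Y_0$ with $Y_0\delta$ and put $\Ag=\Ag_0$. By \eqref{link1} and \eqref{gamma},
\[
A_\alpha(s)=iG(s)V_\alpha\qquad\text{and}\qquad A=\sum_\alpha A_\alpha
\]
belong to $\Ag$. Duhamel's formula says that $U(t)=e^{-itH}$ solves $(1+A)U=G$.

For $a\ne0$ let $S=S(a)$ be the set of particles $j\ge1$ which occur in some $\alpha\le a$. Write $\xi_S=(\xi_j)_{j\in S}\in X_S$, so that $X^a\subset X_S$. Put $P_a'=\sum_{j\notin S}\omega_j(\xi_j)$. We say that $Y$ is \emph{elementary of type $a$} if
\begin{equation}\label{elem}
Y(s)u(\xi)=e^{-isP_a'(\xi)}\int_{X^a}k(s,\xi_S,\zeta)u(\xi+\zeta)d\zeta
\end{equation}
with $k\in C_0^\infty((0,\infty)\times X_S\times X^a)$. By \eqref{kernel}, $Y\in\Ag$, and $Y$ depends continuously on $k\in C_0^\infty$. Let $\Jg_a$ be the closure of these elements in $\Ag$.

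\begin{lemma}\label{graded}
We have $\Jg_a\Jg_b\subset\Jg_{a\vee b}$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be elementary of types $a,b$. Note that $S(a\vee b)=S(a)\cup S(b)$. Hence $Y(s)Y'(t-s)u(\xi)$ is $e^{-itP'_{a\vee b}}$ times an integral of $u(\xi+\zeta+\zeta')$ over $X^a\times X^b$. The kernel is smooth and compactly supported in $(s,t-s,\xi_{S(a\vee b)},\zeta,\zeta')$. Integrate it in $s$ and over the fibers of the surjection $(\zeta,\zeta')\mapsto\zeta+\zeta'\in X^{a\vee b}$. The result is elementary of type $a\vee b$.
\end{proof}

\subsection{Collisions at high momentum}

\begin{lemma}\label{high}
We have $A_\alpha\in\Jg_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{link1} and density we may assume $v_\alpha\in C_0^\infty$. We may also multiply $A_\alpha$ by a cutoff $\chi_0(s)\in C_0^\infty(0,\infty)$. Let $S=S(\alpha)$. Choose a Schwartz function $\chi$ on $X_S$ with $\chi(0)=1$ and with Fourier transform supported in the unit ball. For $R\ge1$ put $F_R(\xi)=1-\chi(\xi_S/R)$. This is an amplitude, and
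\[
|F_R(\xi+e^{-i\theta}\eta')|\le
C\min\Big\{1,\frac{1+|\xi_S|}R\Big\}e^{2|\eta'_S|}.
\]
Apply \eqref{linkF}. By \eqref{low}, the factor $e^{2|\eta_S'|}$ is absorbed by $e^{-\kappa s\beta/2}$. Thus $\|F_RG(s)V_\alpha\|$ is at most
\[
C_s\sup_\xi\Big(\min\Big\{1,\frac{1+|\xi_S|}R\Big\}\,
\min_{j\in S}\int_{\R^n}e^{-\kappa s\beta_j(\xi_j,\zeta)/2}d\zeta\Big).
\]
By Lemma \ref{free}(3), this tends to zero as $R\to\infty$ for each $s>0$. Since $\|F_R\|_*$ is bounded, dominated convergence gives $F_RA_\alpha\to0$ in $\Ag$.

Finally approximate $\chi(\xi_S/R)$ in the norm $\|\cdot\|_*$ by $\chi_1\in C_0^\infty(X_S)$. The element $\chi_0(s)\chi_1(\xi_S)A_\alpha(s)$ is elementary of type $\alpha$.
\end{proof}

\section{Resolvent estimates for the subsystems}

In this section operator norms are taken in $L^2$. For fixed $a\ne0$ and $K$ we write $h=h_a(K)$, $h^0=P(K+q)$ and $e=e_a(K)$. If $q_0$ minimizes $h^0$, then
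\[
h^0-e=\beta(K+q_0,q-q_0).
\]
Choose $\alpha=(i,j)\le a$. Integrating first along $X^\alpha$, we see that the integral of $e^{-s(h^0-e)}$ over a ball of $X^a$ is at most $C\min\{1,\rho_j(s)\}$. Integration in $s$ gives
\begin{equation}\label{loc}
(h^0-e)^{-1}\in L^1_{\rm loc}(X^a).
\end{equation}
By ellipticity, $|P(\xi+\eta)-P(\xi)|\le C|\eta|(P(\xi)+C)$ for $|\eta|\le1$. Hence $h_a(K)$ is continuous in $K$ in the norm resolvent sense. Also $e_a(K)\to\infty$ as $|K|\to\infty$.

\subsection{Small energy intervals}

\begin{lemma}\label{narrow}
Assume {\rm(R1)}. Let $\alpha\le a$, let $w\in C(\R^n)$ vanish at infinity, and let $\lambda\in\R$. Put $f_\ep(t)=\max\{0,1-|t-\lambda|/\ep\}$. Then $\|w(x^\alpha)f_\ep(h_a(K))\|\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
We use induction on $a\ge\alpha$. For $b\le a$ let $\tilde h_b=h^0+\sum_{\alpha'\le b}V_{\alpha'}$ in $L^2(X^a)$. Let $\mathcal C_b$ be the norm closure of the operators
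\[
u\mapsto\int_{X^b}k(q,\zeta)u(q+\zeta)d\zeta,\qquad k\in C_0^\infty(X^a\times X^b).
\]
As in Lemma \ref{graded}, $\mathcal C_b\mathcal C_{b'}\subset\mathcal C_{b\vee b'}$. Approximating $w$ uniformly by functions with $\hat w\in C_0^\infty$, we get $w(x^\alpha)\mathcal C_b\subset\mathcal C_{b\vee\alpha}$. The elements of $\mathcal C_a$ are compact, and $(h^0+\sigma)^{-1}\in\mathcal C_0$ for large $\sigma$.

We claim that for every continuous $f$ vanishing at infinity there are $f^{(c)}\in\mathcal C_c$ such that
\begin{equation}\label{grade}
f(\tilde h_b)=\sum_{c\le b}f^{(c)}\quad\text{for all }b\le a .
\end{equation}
For $f(t)=(t+\sigma)^{-1}$, expand in the Neumann series and group the terms by the span of the spaces $X^{\alpha'}$ which occur in them. Property \eqref{grade} is preserved by sums and products. It is also preserved by uniform limits, since \eqref{grade} determines $f^{(c)}$ as a fixed linear combination of the $f(\tilde h_b)$, $b\le c$. The Stone--Weierstrass theorem proves the claim.

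Multiply \eqref{grade} by $w=w(x^\alpha)$ for $b\ge\alpha$, and group the terms according to $c\vee\alpha$. Solving the resulting triangular system gives
\begin{equation}\label{hvz}
wf_\ep(h)=T_\ep+\sum_{\alpha\le b<a}n_b\,wf_\ep(\tilde h_b),
\end{equation}
where $T_\ep$ is compact and the integers $n_b$ do not depend on $\ep$.

The operator $\tilde h_b$ is a direct integral of operators $h_b(K')$. The function $\|wf_\ep(h_b(K'))\|$ is continuous in $K'$ and vanishes for large $K'$. It decreases to zero as $\ep\downarrow0$ by the induction hypothesis. By Dini's theorem, the sum in \eqref{hvz} tends to zero in norm.

For $\ep'\le\ep/2$ we have $\|wf_{\ep'}(h)\|\le2\|wf_\ep(h)f_{\ep'}(h)\|$. By (R1), $f_{\ep'}(h)\to0$ strongly, so $\|T_\ep f_{\ep'}(h)\|\to0$ as $\ep'\to0$. Let first $\ep'\to0$ and then $\ep\to0$.
\end{proof}

\subsection{Boundary values of the resolvent}
Let $\mathsf D$ be the generator of dilations of $L^2(X^a)$ about $q_0$. By \eqref{coef} and \eqref{V}, these dilations preserve the domain of $h$, and $e^{-it\mathsf D}he^{it\mathsf D}$ is strongly $C^2$ in $t$ as an operator from that domain to $L^2$. Under these conditions Mourre's theorem (\cite{Mo}; see also \cite[Ch.~7]{ABG}) gives the following two facts.
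\begin{enumerate}
\item[(M1)] $(i[h,\mathsf D]u,u)=0$ for every eigenfunction $u$ of $h$.
\item[(M2)] Suppose $1_I(h)i[h,\mathsf D]1_I(h)\ge c1_I(h)$ with $c>0$ on an open interval $I\ni\lambda$. Then $(\mathsf D+i)^{-1}(h-\lambda-i\ep)^{-1}(\mathsf D+i)^{-1}$ is bounded uniformly in $\ep>0$.
\end{enumerate}
Convexity gives $(q-q_0)\cdot\nabla h^0\ge h^0-e$. Hence
\begin{equation}\label{comm}
i[h,\mathsf D]\ge h^0-e-\sum_{\alpha\le a}(x\cdot\nabla V_\alpha)(x^\alpha)
=h-e-\sum_{\alpha\le a}w_\alpha(x^\alpha),
\end{equation}
where $w_\alpha=V_\alpha+x\cdot\nabla V_\alpha$ vanishes at infinity.

\begin{proposition}\label{lap}
Let $H$ be regular and $\operatorname{Im}z_0\ge0$. There is a sequence $z_\nu\to z_0$ with $\operatorname{Im}z_\nu>0$ such that $((h-z_\nu)^{-1}\varphi,\varphi')$ is bounded in $\nu$ for all $\varphi,\varphi'\in C_0^\infty(X^a)$.
\end{proposition}

\begin{proof}
We may assume that $z_0$ is real. If $z_0\le e$, take $z_\nu=z_0+(i-1)/\nu$. By the spectral theorem,
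\[
|((h-z_\nu)^{-1}\varphi,\varphi)|\le((h-\operatorname{Re}z_\nu)^{-1}\varphi,\varphi),
\]
and the result follows from (R2) and polarization. If $z_0>e$, then \eqref{comm} and Lemma \ref{narrow} verify the hypothesis of (M2) on a small interval about $z_0$. Take $z_\nu=z_0+i/\nu$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{rep}.}
If all $V_\alpha\ge0$, then $h\ge h^0$ and $(h-\lambda)^{-1}\le(h^0-\lambda)^{-1}$ for $\lambda<e$. So (R2) follows from \eqref{loc}. If $x\cdot\nabla V_\alpha\le0$, then $V_\alpha\ge0$, because $V_\alpha$ vanishes at infinity. Moreover $i[h,\mathsf D]\ge h^0-e$ by \eqref{comm}. The function $h^0-e$ is positive almost everywhere, so (M1) gives (R1). \qed

\section{Inversion in the convolution algebra}

In this section we prove the following proposition.

\begin{proposition}\label{inv}
If $H$ is regular, then $1+A$ is invertible in $\Ag$.
\end{proposition}

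\subsection{Connected parts}
Fix $\sigma>0$ so large that $\sum_\alpha\|A_\alpha\|_{\Ag_\sigma}<1$. Let $L^{(b)}\in\Ag_\sigma$ be the sum of all words $(-1)^kA_{\alpha_1}\cdots A_{\alpha_k}$ with $\alpha_1\vee\dots\vee\alpha_k=b$. In particular $L^{(0)}=1$. We have $(1+A)^{-1}=\sum_bL^{(b)}$ in $\Ag_\sigma$, so it is enough to prove that
\begin{equation}\label{goal}
L^{(a)}\in\Jg_a\qquad\text{for all }a\ne0 .
\end{equation}

Fix $a\ne0$ and assume \eqref{goal} for all smaller nonzero indices. Put $\Jg=\Jg_a$ and
\[
T=1+\sum_{\alpha\le a}A_\alpha,\qquad
L=T^{-1}=\sum_{b\le a}L^{(b)},\qquad B=\sum_{b<a}L^{(b)}.
\]
By Lemma \ref{graded}, $\mathfrak L=\C1+\sum_{0<b\le a}\Jg_b$ is a subalgebra of $\Ag$ and $\Jg$ is an ideal in it. By Lemma \ref{high} and the induction hypothesis, $T,B\in\mathfrak L$. For elements of $\Ag_\sigma$ we write $Y\equiv Y'$ if $Y-Y'\in\Jg$. We must show that $L\equiv B$.

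In the products $TB$ and $BT$, all nonempty words of span smaller than $X^a$ cancel. This gives the Weinberg--van Winter equations
\begin{equation}\label{wvw}
TB=1+J,\qquad BT=1+J',\qquad J,J'\in\Jg .
\end{equation}
Here $J$ is the sum of the terms $A_\alpha L^{(b)}$ with $b<a$ and $\alpha\vee b=a$, and $J'$ is the corresponding sum of the terms $L^{(b)}A_\alpha$. The operator $1+J$ need not be invertible, and we shall not try to invert it.

\subsection{Reduction to a finite matrix}
Let $S=S(a)$ and write $\xi_S=q+K$, where $q\in X^a$ and $K\in Z=X_S\ominus X^a$. For real orthonormal functions $\varphi_1,\dots,\varphi_r\in C_0^\infty(X^a)$, let $\Pi_{kl}$ be the rank one operator $\varphi_k\otimes\varphi_l$ acting in the variable $q$. Put $\Pi=\sum_k\Pi_{kk}$. These operators are bounded on $\Yg$ by \eqref{kernel}. Multiplication by them on either side preserves the elementary elements of type $a$, and hence preserves $\Jg$.

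Regard the kernel in \eqref{elem} as a function of $(s,K)$, $q$ and $q+\zeta$, and approximate it in $C_0^\infty$ by finite sums of tensor products. This shows that we can choose $\Pi$ so that
\[
J=J_0+J_1,\qquad J'=J_0'+J_1',\qquad J_0,J_0'\in\Pi\Jg\Pi,\qquad
\|J_1\|_\Ag,\|J_1'\|_\Ag<1 .
\]
Define
\begin{align*}
B_1&=B(1+J_1)^{-1},&\Psi&=-J_0(1+J_1)^{-1},\\
B_2&=(1+J_1')^{-1}B,&\Psi'&=-(1+J_1')^{-1}J_0' .
\end{align*}
Then $B_1\equiv B_2\equiv B$, $\Psi=\Pi\Psi\in\Jg$ and $\Psi'=\Psi'\Pi\in\Jg$. By \eqref{wvw}, $TB_1=1-\Psi$ and $B_2T=1-\Psi'$. Therefore
\[
L=B_1+L\Psi=B_2+\Psi'L .
\]
Put $\Theta=L-B_1=L\Psi$ and $\Gamma=\Pi\Theta\Pi$. We obtain
\begin{equation}\label{theta}
T\Theta=\Psi,\qquad\Theta=B_1\Psi+\Theta\Psi,\qquad\Theta=B_2\Psi+\Psi'\Theta .
\end{equation}
In particular $\Theta\equiv\Psi'\Theta\Psi=\Psi'\Gamma\Psi$. So it is enough to prove that $\Gamma\in\Jg$.

\begin{lemma}\label{MQ}
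There are $Q\in\Pi\Jg\Pi$ and $M\in\Pi+\Pi\Jg\Pi$ such that
\[
M+\Gamma Q=\Pi,\qquad M\Gamma\equiv0,\qquad Q\Gamma\equiv0 .
\]
\end{lemma}

\begin{proof}
Let $Q=\Psi T\Psi'$ and $M=\Pi-\Gamma Q$. By \eqref{theta}, $\Theta\Psi=L-B_1(1+\Psi)$. Hence
\begin{equation}\label{GQ}
\Gamma Q=\Pi\Theta\Psi T\Psi'=\Pi\Psi'-\Pi B_1(1+\Psi)T\Psi'\in\Pi\Jg\Pi .
\end{equation}
Again by \eqref{theta}, $\Psi'\Gamma=\Psi'\Theta\Pi\equiv\Theta\Pi$. It follows that
\[
\Pi\Psi'\Gamma\equiv\Gamma,\qquad T\Psi'\Gamma\equiv\Psi\Pi\equiv0 .
\]
The second relation gives $Q\Gamma\equiv0$. The two together with \eqref{GQ} give $\Gamma Q\Gamma\equiv\Gamma$, that is, $M\Gamma\equiv0$.
\end{proof}

\subsection{Symbols}
Let $Y$ be elementary of a type $b\le a$, or a nonempty word in the $A_\alpha$ with $\alpha\le a$. Then
\begin{equation}\label{sym}
\Pi Y(s)\Pi=e^{-isP_a'}\sum_{k,l}y_{kl}(s,K)\Pi_{kl},\qquad
\sup_K|y_{kl}(s,K)|\le C\|Y(s)\|,
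\end{equation}
where $y_{kl}$ is continuous in $K$. To see the inequality, apply the transpose of $\Pi_{kk}Y(s)\Pi_{ll}$ to $\varphi_k(q)\in\Xg$ and use \eqref{emb}. The same argument applies to linear combinations. Hence \eqref{sym} and the continuity in $K$ pass to limits in $\Ag_\sigma$, for almost every $s$.

We define the matrix
\[
\tilde Y(z,K)=\Big(\int_0^\infty e^{isz}y_{kl}(s,K)ds\Big)_{k,l},
\qquad\operatorname{Im}z\ge\sigma,
\]
and assign the identity matrix to $1$ and to $\Pi$. The symbol of $Y\Pi Y'$ is $\tilde Y\tilde Y'$. If $Y\in\mathfrak L$, then $\tilde Y(z,K)$ is bounded and continuous for $\operatorname{Im}z\ge0$, and analytic for $\operatorname{Im}z>0$.

Let $\Sg=\Pi_{11}\Jg\Pi_{11}$. It is the closure in $\Ag$ of the elements $e^{-isP_a'}y(s,K)\Pi_{11}$ with $y\in C_0^\infty((0,\infty)\times Z)$. Thus $\Sg$ is a commutative Banach algebra. The map $Y\mapsto(\Pi_{1k}Y\Pi_{l1})_{k,l}$ identifies $\Pi\Jg\Pi$ with the $r\times r$ matrices over $\Sg$.

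The formula $y(s,K)=\int_Ze^{ixK}\nu(s,x)dx$ defines a bounded homomorphism, with dense range, from the convolution algebra $L^1((0,\infty)\times Z)$ to $\Sg$. The characters of that convolution algebra are the evaluations of the Laplace--Fourier transform. Hence every character of $\Sg$ has the form
\begin{equation}\label{char}
y\mapsto\tilde y(z_0,K_0),\qquad\operatorname{Im}z_0\ge0,\quad K_0\in Z .
\end{equation}

\subsection{Key lemma}

\begin{lemma}
We have $\Gamma\in\Jg$.
\end{lemma}

\begin{proof}
Let $\Sg^+$ be $\Sg$ with a unit adjoined, and regard its elements as scalar matrices. The set
\[
\mathfrak I=\{y\in\Sg^+:y\Gamma\in\Pi\Jg\Pi\}
\]
is an ideal of $\Sg^+$. For any constant matrix $\Gamma_0$, Lemma \ref{MQ} gives $(M+\Gamma_0Q)\Gamma\in\Pi\Jg\Pi$. Multiplying on the left by the adjugate matrix, we obtain
\begin{equation}\label{det}
\det(M+\Gamma_0Q)\in\mathfrak I .
\end{equation}
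We show that no character of $\Sg^+$ vanishes on $\mathfrak I$. Then $\mathfrak I$ contains the unit, which is the assertion.

The character with kernel $\Sg$ takes the value $1$ on $\det M$. Consider next a character \eqref{char}. Let $h$ and $h^0$ be the interacting and free fiber operators at $K_0$, with the constant energy of the particles outside $S$ subtracted. On this fiber the Laplace transform of $A_\alpha$ is $(h^0-z)^{-1}V_\alpha$. Summing the series for $L$, we find for large $\operatorname{Im}z$ that
\[
\tilde\Gamma(z,K_0)_{kl}=\big((h-z)^{-1}(h^0-z)\varphi_l,\varphi_k\big)
-\tilde B_1(z,K_0)_{kl}.
\]
The right side is analytic for $\operatorname{Im}z>0$. Hence the identity
\[
\tilde M(z,K_0)+\tilde\Gamma(z,K_0)\tilde Q(z,K_0)=1
\]
from Lemma \ref{MQ} extends to that half plane.

Since $h^0\varphi_l\in C_0^\infty$, Proposition \ref{lap} provides a sequence $z_\nu\to z_0$ along which $\tilde\Gamma(z_\nu,K_0)$ is bounded. Let $\Gamma_0$ be a limit point of these matrices. The symbols $\tilde M$ and $\tilde Q$ are continuous up to the real axis, so
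\[
\tilde M(z_0,K_0)+\Gamma_0\tilde Q(z_0,K_0)=1 .
\]
Thus the character takes the value $1$ on the element \eqref{det}.
\end{proof}

This completes the induction for \eqref{goal} and proves Proposition \ref{inv}.

\section{Large potentials}

\subsection{Proof of Theorem \ref{main}}
We decompose the Dyson series according to the length of its longest free flight. For $0<\tau\le\infty$ let $G_\tau(s)=1_{\{s\le\tau\}}G(s)$, and put
\[
L_\tau=(1+iG_\tau V)^{-1},\qquad R_\tau=(1+iVG_\tau)^{-1},\qquad
U_\tau=L_\tau G_\tau=G_\tau R_\tau .
\]
The inverses are given by Volterra series. The series for $L_\tau$ converges locally uniformly in $s$, both on $L^2$ and on $\Yg$, and the two realizations are consistent. The element $R_\tau$ is the transpose of the $L_\tau$ belonging to $V^t$.

We have $U_\tau(t)=e^{-itH}$ for $t\le\tau$. The resolvent identity gives
\begin{equation}\label{tele}
U_{\tau'}-U_\tau=L_{\tau'}(G_{\tau'}-G_\tau)R_\tau .
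\end{equation}

We claim that there are $0<\ep\le1$ and $0<\tau_-<\tau_+$ such that
\begin{equation}\label{exp}
\|e^{\ep s/\tau}L_\tau\|_\Ag+\|e^{\ep s/\tau}R_\tau^t\|_\Ag\le C
\qquad\text{if }\tau\le\tau_-\text{ or }\tau\ge\tau_+ .
\end{equation}
Indeed, $e^{\ep s/\tau}L_\tau$ is the inverse of $1+A'$, where $A'(s)=e^{\ep s/\tau}1_{\{s\le\tau\}}A(s)$. For small $\tau$ we have $\|A'\|_\Ag\le C\tau\le1/2$. For large $\tau$ and small $\ep$,
\[
\|A'-A\|_\Ag\le(e^\ep-1)\|A\|_\Ag+\int_\tau^\infty\|A(s)\|ds
\le\frac1{2\|(1+A)^{-1}\|_\Ag},
\]
where we have used Proposition \ref{inv}. The same argument applies to $V^t$, and \eqref{exp} follows. The argument for small $\tau$ also works on $L^2$. It shows that $\|U_\tau(t)\|_{2\to2}\le Ce^{-\ep t/\tau}\to0$ as $\tau\to0$.

Let $\tau_j=2^j\tau_-$ for $j\le0$ and $\tau_j=2^j\tau_+$ for $j\ge1$. Then
\[
e^{-itH}=\sum_{\tau_j<t}(U_{\tau_{j+1}}-U_{\tau_j})(t),\qquad t>0 .
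\]
In \eqref{tele} for the $j$-th term, the time in the middle factor lies in $(\tau_j,\tau_{j+1}]$. The times in the two outer factors therefore add up to at least $t-\tau_{j+1}$. By \eqref{pair} and \eqref{exp}, for $f_1,f_2\in\Xg\cap L^2$,
\[
|\langle f_1,e^{-itH}f_2\rangle|\le
C\|f_1\|_\Xg\|f_2\|_\Xg\sum_{\tau_j<t}\rho(\kappa\tau_j)e^{-\ep t/\tau_{j+1}} .
\]
By Lemma \ref{free}(1), $\rho(\kappa\tau_j)\le C(t/\tau_j)^{nN}\rho(t)$. Since $2\le\tau_{j+1}/\tau_j\le C$, the sum is at most $C\rho(t)$.

Take $f_1=\overline{\hat u_1}$ and $f_2=\hat u_2$ with $u_1,u_2\in L^1\cap L^2$. Then \eqref{emb} and Lemma \ref{free}(2) give \eqref{disp} for $t>0$. The case $t<0$ follows by duality. \qed

\subsection{Proof of Theorem \ref{wave}}

\subsubsection*{Existence}
The map $\nabla P$ is onto, so by Sard's theorem the polynomial $\det P''$ is not identically zero. Hence the functions $f\in C_0^\infty(X)$ supported where $P''$ is positive definite are dense in $L^2$. For such $f$, stationary phase along $X^\alpha$ and Plancherel's theorem in the orthogonal directions give
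\[
\|V_\alpha G(t)f\|_2\le C\|V_\alpha\|_2|t|^{-n/2}.
\]
Since $n\ge3$, Cook's argument shows that all the wave operators exist.

\subsubsection*{{\rm(1)} implies {\rm(2)}}
Each $H_a$ is regular if $H$ is, so it suffices to treat $H$. Write $R_\infty=1+R(\cdot)$. Proposition \ref{inv} for $V^t$ shows that the norm of $R(s)$ on $\Xg$ is integrable. From $U_\infty=GR_\infty$ we get $R(s)=-iVe^{-isH}$. Thus, for Schwartz $f$,
\[
e^{itH_0}e^{-itH}f=f+\int_0^te^{isP}R(s)f\,ds .
\]
By \eqref{emb}, the right side converges in $L^\infty(X)$ as $t\to\infty$, and the limit is bounded by $C\|f\|_*$. Moreover,
\[
\|Pe^{itH_0}e^{-itH}f\|_2\le\|Hf\|_2+C\|f\|_2,
\]
and $P(\xi)\to\infty$ as $|\xi|\to\infty$. Hence the convergence also holds in $L^2$.

The limit is $W_+^*f$ and has the same norm as $f$. So $W_+$ is unitary and \eqref{HY} holds for $p=1$. Interpolation with $p=2$ gives the whole range. For $W_-$, apply this result to $V^t$ and take complex conjugates in momentum space.

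\subsubsection*{{\rm(2)} implies {\rm(1)}}
Fix $a\ne0$ and $\varphi\in C_0^\infty(X^a)$. Put $f(K+q)=e^{-|K|^2}\varphi(q)$ for $K\perp X^a$. The unitary operator $W_+=W_+(H_a,H_0)$ commutes with bounded functions of $K$, and $W_+^*f\in L^\infty$ by \eqref{HY}. Let $\chi\ge0$ and $g\ge0$ be continuous with compact support. The intertwining property gives
\[
(\chi(K)g(H_a)f,f)\le C\iint\chi(K)g(P(K+q))\,dq\,dK,
\]
with $C$ independent of $\chi$ and $g$. Therefore
\[
(g(h_a(K))\varphi,\varphi)\le Ce^{2|K|^2}\int_{X^a}g(P(K+q))\,dq
\]
for almost every $K$. Both sides are continuous in $K$, so this holds for every $K$.

Thus the spectral measure of $\varphi$ for $h_a(K)$ is dominated by a multiple of the image of Lebesgue measure under $q\mapsto P(K+q)$. That image has no point masses and is supported in $[e_a(K),\infty)$. By \eqref{loc}, the function $(\lambda-e_a(K))^{-1}$ is locally integrable with respect to it. Since $C_0^\infty(X^a)$ is dense, (R1) and (R2) follow. \qed

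\end{document}
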